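\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact singularity and closed bounds for the mean field
Bose-Hubbard ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singularities of the mean field Bose-Hubbard ground
state energy on the principal sheet of the complex variable
$x=t^2|\psi|^2$. For every chemical potential $\mu$ there is exactly
one, a square-root branch point $x=-x_c(\mu)$. The function $x_c$ is
analytic and vanishes only at the degenerate points $\mu=0,1,2,\dots$.
The energy is jointly analytic in $\mu$ and $\sqrt{x+x_c}$, which is
the exact form of two-level degenerate perturbation theory. This
fixes the radius of convergence and the large orders of the Landau
series. We also prove two-sided closed formulas for the order
parameter and the energy. They are continuous at both integer and
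half-integer $\mu$, and their relative error is $O(t^2-t_c^2)$
uniformly across the degenerate points.
\end{abstract}

\pacs{03.75.Lm, 03.65.Ge, 05.30.Jp}

\maketitle

Bosons in an optical lattice pass from a superfluid to a Mott
insulator when the hopping is reduced
\cite{Fisher89,Jaksch98,Greiner02}. The simplest description of this
transition is the single-site mean field theory
\cite{Fisher89,Rokhsar91,Sheshadri93,Stoof01}, whose energy is exact
for infinite-range hopping \cite{Bru03} and in the limit of large
coordination number \cite{FPP26}. Its Landau expansion breaks down at
integer chemical potential, where two number states are degenerate.
Belemuk and Ryzhov \cite{BR14} removed the divergence by
diagonalizing these two states first, but their order parameter jumps
at half-integer $\mu$. Later treatments use Brillouin-Wigner theory
\cite{Kubler19} and its finite-temperature counterpart
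\cite{SantAna19}. These schemes are truncations without error bounds.
The strongest rigorous result is due to Farhat, Lemm, P\'erice and
Petrat \cite{FLPP26}. They proved that the susceptibility strictly
decreases with a real source, and deduced the uniqueness of the
minimizer, the phase boundary and the critical exponent.

Here we find the complete singularity structure of the ground state
energy for a complex source. It shows that one square root, of the
kind introduced in Ref.~\cite{BR14}, accounts for the degeneracy to
all orders. We then use this structure to enclose the exact order
parameter between elementary functions that have neither poles nor
jumps in $\mu$.

The method is to follow the zeros of the ground state in the Bargmann
representation. Continuing an eigenvalue by confining the zeros of its
eigenfunction goes back to work on the anharmonic oscillator
\cite{LMSW69}. The half-plane argument is of Lee-Yang type
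\cite{LeeYang52}, and Lemma 2 below is a version of Grace's theorem in
the spirit of Lieb and Sokal \cite{LiebSokal81}. The moment relations
are hypervirial identities \cite{Swenson72}. A first branch point at
imaginary coupling is familiar from numerical work on the Mathieu
equation \cite{DLMF}.

We use the units of Ref.~\cite{BR14}: the repulsion equals one, and
$t$ includes the coordination number. (The chemical potential of
Ref.~\cite{FLPP26} is our $\mu+t$.) After removing the phase of $\psi$,
the Hamiltonian is $h(\lambda)+t|\psi|^2$, where
\begin{gather}
h(\lambda)=h_0-\lambda(b+b^\dagger),\qquad \lambda=t|\psi|,\\
h_0=\tfrac12N(N-1)-\mu N,\qquad N=b^\dagger b .
\end{gather}
The levels of $h_0$ are $\varepsilon_k=k(k-1)/2-\mu k$. Let $E(x)$ be
the lowest eigenvalue of $h(\lambda)$ as a function of $x=\lambda^2$,
and put
\begin{equation}
\chi(x)=-E'(x),\qquad m(\lambda)=\langle b\rangle=\lambda\chi(x).
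\end{equation}
The mean field energy $E_{gs}$ is the minimum of $E(x)+x/t$. A nonzero
order parameter satisfies $t\chi(x)=1$.

For $n-1<\mu<n$, $n\ge0$, write $\Delta_+=n-\mu$ and
$\Delta_-=\mu-n+1$. Second order perturbation theory gives
\begin{equation}\label{tc}
\chi(0)=\frac{n+1}{\Delta_+}+\frac{n}{\Delta_-},\qquad
t_c=\frac1{\chi(0)}=\frac{\Delta_+\Delta_-}{1+\mu}.
\end{equation}
We set $t_c=0$ at $\mu=0,1,2,\dots$. The gap of $h_0$ is
$\Delta=\min(\Delta_+,\Delta_-)$ for $n\ge1$ and $\Delta=\Delta_+$ for
$n=0$. Near $\mu=n$ the two-level approximation involves the root
$\sqrt{(\mu-n)^2+4(n+1)x}$. Its exact counterpart is the following.

\medskip\noindent{\bf Theorem 1.}
{\it For every real $\mu$ there is a number $x_c(\mu)\ge0$ with these
properties.

{\rm (a)} $E(x)$ is holomorphic in
$\mathbb C\setminus(-\infty,-x_c]$, and
\begin{equation}\label{disp}
\chi(x)=\int_{x_c}^\infty\frac{\rho(s)\,ds}{s+x},
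\end{equation}
where $\rho$ is analytic and strictly positive on $(x_c,\infty)$.

{\rm (b)} The function $x_c(\mu)$ is real analytic and vanishes exactly
at $\mu=0,1,2,\dots$. Moreover
\begin{equation}\label{unif}
E={\cal E}(\mu,\omega),\qquad \omega=\sqrt{x+x_c(\mu)},
\end{equation}
where ${\cal E}$ is jointly analytic at every point with $\mu$ real and
${\rm Re}\,\omega\ge0$, and $B=-\partial_\omega{\cal E}(\mu,0)>0$.

{\rm (c)} Let $\mu>-1$ be non-integer. The Landau series
$E=\sum_kc_kx^k$ has radius of convergence $x_c$, and
\begin{gather}
\tfrac14\Delta t_c\le x_c<\Delta t_c,\label{xcb}\\
c_k=\frac{(-1)^kB\sqrt{x_c}}{2\sqrt\pi\,k^{3/2}\,x_c^{k}}
\left[1+O(k^{-1})\right].\label{large}
\end{gather}
At the superfluid solution it converges if and only if
$t\le t_*=1/\chi(x_c)$. Always $t_*<2t_c$.}

\medskip
The closed formulas depend on $\mu$ only through $t_c$ and $a=1+\mu$.
Define $Q(t)=3-5at-3t^2$ and the elementary function
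\begin{equation}\label{Psi}
\Psi^2=\frac{a}{2t^2}\int_{t_c}^t
\frac{\tau(3+4a\tau)}{Q(\tau)}\,d\tau .
\end{equation}

\noindent{\bf Theorem 2.}
{\it Let $\mu>-1$ and $t>t_c$. The exact mean field order parameter
satisfies
\begin{equation}\label{low}
|\psi|^2\ge\frac{1+\mu}{4}\left(1-\frac{t_c^2}{t^2}\right).
\end{equation}
If $Q(t)>0$, then
\begin{equation}\label{two}
\frac{\Psi^2}{1+\kappa}\le|\psi|^2\le\Psi^2,\qquad
\kappa=\frac{16(3a+t)\,t^2\Psi^2}{Q(t)} .
\end{equation}
Integration gives the corresponding bounds on the energy
$E_{gs}=\min_k\varepsilon_k-\int_{t_c}^t|\psi(\tau)|^2d\tau$.}

\medskip
The region $Q>0$ contains the whole phase boundary for $\mu>-1$.
Indeed, for $\mu\ge0$ both $at_c$ and $t_c$ are at most $1/4$, and for
$-1<\mu<0$ one has $Q(t_c)=a(3+2\mu)$. On compact subsets of this
region, $\kappa=O(t^2-t_c^2)$ uniformly, including at integer $\mu$.

We begin the proofs with the spectral problem at complex $\lambda$. On
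the domain of $N^2$, $h(\lambda)$ is an entire family of type (A) with
compact resolvent \cite{Kato}. In the Bargmann representation,
$b=\partial_z$ and $b^\dagger=z$, an eigenvector is an entire function
$f=\sum f_kz^k$ with
\begin{equation}\label{ode}
\tfrac12z^2f''-(\mu z+\lambda)f'-\lambda zf=Ef .
\end{equation}
For $\lambda\ne0$ the coefficients are determined recursively by $f_0$.
Each eigenspace is therefore one-dimensional, and we normalize
$f(0)=1$. The zeros of $f$ are regular points of Eq.~\eqref{ode}, so
they are simple.

The operator $h(\lambda)$ is symmetric for the bilinear form
\begin{equation}
(f,g)=\sum_kk!\,f_kg_k=[f(\partial)g](0).
\end{equation}
Eigenfunctions with different eigenvalues are thus orthogonal in this
form. We use the standard reduction near an eigenvalue with
one-dimensional eigenspace \cite{SZ07}. The nearby spectrum is the zero
set of a holomorphic function $d(E,\lambda)$, and the order of the zero
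in $E$ is the algebraic multiplicity. At the given point,
\begin{equation}\label{grushin}
(\partial_Ed,\ \partial_\lambda d)=C\,\bigl((f,f),\ 2(f,f')\bigr),
\qquad C\ne0 .
\end{equation}
So $E$ is algebraically simple exactly when $(f,f)\ne0$. In that case
$dE/d\lambda=-2m$, with $m=(f,f')/(f,f)$.

Two compactness facts will be needed. First, a continuous branch of
eigenvalues stays bounded when $\lambda$ does. On the line
${\rm Re}\,E=(\varepsilon_k+\varepsilon_{k+1})/2$ with $k$ large,
$|\varepsilon_j-E|\ge c(j+k)$ for all $j$. Hence
$\|(b+b^\dagger)(h_0-E)^{-1}\|=O(k^{-1/2})$ there. This norm also tends
to zero as $E\to\infty$ to the left of the line. For $\lambda$ in a
bounded set, the spectrum therefore avoids the boundaries of
arbitrarily large fixed rectangles.

Second, unit eigenvectors $\varphi$ with bounded $(\mu,\lambda,E)$ have
bounded $\|N^2\varphi\|$, so they form a precompact set. It follows
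that for $\lambda\ne0$ the function $f$ depends continuously on
$(\mu,\lambda,E)$, in norm and locally uniformly in $z$.

To locate the distant zeros, put $f(z)=F(w)$ with $w=\lambda z$. Then
\begin{equation}\label{odeF}
\tfrac12w^2F''-(\mu w+x)F'-wF=EF .
\end{equation}
This is the eigenvalue equation of $h_0-xb-b^\dagger$, and it makes
sense at $x=0$ too.

\medskip\noindent{\bf Lemma 1.}
{\it A nonzero entire solution of Eq.~\eqref{odeF} has order $1/2$ and
infinitely many zeros, which satisfy $\arg(-w)\to0$ as $|w|\to\infty$.
If $x$, $E$ and $F$ are real, all sufficiently large zeros are real.
Both statements are locally uniform in continuous families of
solutions.}

\medskip
To prove this, substitute $w=-\zeta^2/8$ and
$F=\zeta^{2\mu+1/2}e^{-x/w}v(\zeta)$. One obtains
$v''+[1+O(\zeta^{-2})]v=0$, with a coefficient that is a polynomial in
$\zeta^{-2}$ and in the parameters. For ${\rm Re}\,\zeta\ge0$ and large
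$|\zeta|$, this equation has solutions
$v_\pm=e^{\pm i\zeta}[1+O(\zeta^{-1})]$. They are continuous in the
parameters, with locally uniform remainders \cite{Olver}.

Write $v=A_+v_++A_-v_-$. Since $F$ is even in $\zeta$, it cannot decay
along one half of the imaginary axis and grow along the other. Hence
$A_+A_-\ne0$, and $F$ has order $1/2$. The large zeros solve
$e^{2i\zeta}[1+O(\zeta^{-1})]=-A_-/A_+$. By Rouch\'e's theorem there is
exactly one near each distant point of a progression $\zeta_0+\pi k$,
and there are no others. Thus $\arg\zeta\to0$, and distinct large zeros
have distinct ${\rm Re}\,\zeta$. For real $F$ this excludes conjugate
pairs, which proves the lemma.

In a connected continuous family of real solutions with $F(0)=1$, the
property of having only real zeros is then both closed and open. It is
closed by Hurwitz's theorem. It is open because the large zeros are
real and the remaining ones are simple.

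At $\mu=-1/4$, $x=0$, the operator $h_0-b^\dagger$ has the simple
eigenvalue $0$, with $F=\cosh\sqrt{8w}$. This function has only real
zeros. Its perturbation to small $x>0$ gives the eigenvalue of
$h(\sqrt x)$ near $0$, which is the ground state. By connectedness, the
ground state has only real zeros for all real $\mu$ and $\lambda>0$.
They are negative, because its coefficients are positive.

For any eigenfunction with $\lambda\ne0$, Hadamard's theorem and
Eq.~\eqref{ode} at $z=0$ give
\begin{equation}\label{prod}
f(z)=\prod_k(1+u_kz),\qquad E=-\lambda\sum_ku_k ,
\end{equation}
with $\sum|u_k|<\infty$ and $\arg u_k\to\arg\lambda$. Call $f$
{\it stable} if ${\rm Re}\,u_k>0$ for all $k$. We have shown that the
ground state is stable for $\lambda>0$.

Let ${\cal H}$ be the set of locally uniform limits of polynomials
without zeros in ${\rm Re}\,z>0$. For $P\in{\cal H}$ one has
${\rm Re}\,(P'/P)\ge0$ at all points of the closed right half-plane
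where $P\ne0$. Consequently ${\cal H}$ is invariant under $1+u\partial$
for ${\rm Re}\,u>0$. By taking limits, it is invariant also for
${\rm Re}\,u=0$, and under $\partial$.

\medskip\noindent{\bf Lemma 2.}
{\it Let $P\in{\cal H}$ have exponential type zero and $P(0)\ne0$. Let
$g=\prod(1+u_kz)$ with ${\rm Re}\,u_k\ge0$ and $\sum|u_k|<\infty$. Then
$g(\partial)P$ belongs to ${\cal H}$ and has at most a simple zero at
the origin. If all ${\rm Re}\,u_k>0$, then $(g,P)\ne0$.}

\medskip
The $j$th coefficient of the tail $g_K=\prod_{k>K}(1+u_kz)$ is at most
$(\sum_{k>K}|u_k|)^j/j!$ in modulus. By Cauchy's estimates,
$g_K(\partial)P$ has type zero, lies in ${\cal H}$, and tends to $P$ as
$K\to\infty$. Fix $K$ so that it does not vanish at $0$. Apply the
other $K$ factors one at a time, again calling the current function
$P$. One step reads
\begin{equation}\label{step}
(1+u\partial)P=uP\left(\frac1u+\frac{P'}{P}\right).
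\end{equation}
If $P(0)\ne0$ and ${\rm Re}\,u>0$, the right side is nonzero at $0$.
This proves the last claim.

If $P(0)\ne0$ and ${\rm Re}\,u\ge0$, the bracket has nonnegative real
part in a half-disc at $0$. It can have a multiple zero there only if
it vanishes identically. That would give $P\propto e^{-z/u}$, which is
not of type zero. Finally, if $P$ has a simple zero at $0$, the new
value at $0$ is $uP'(0)\ne0$. So no step produces a multiple zero, and
the lemma follows.

Let $f$ be a stable eigenfunction. Lemma 2 gives $(f,f)\ne0$, so its
eigenvalue is simple. By orthogonality, no other eigenfunction at the
same $\lambda$ belongs to ${\cal H}$. The choices $P=f'$ and
$P=(1+uz)f$ show that $m\ne0$ and that $1+um\ne0$ whenever
${\rm Re}\,u\ge0$. Therefore
\begin{equation}\label{rem}
{\rm Re}\,m>0 .
\end{equation}

Next we examine how stability can be lost. Suppose that
${\rm Re}\,\lambda\ge0$ and all ${\rm Re}\,u_k\ge0$. Select any zero
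$z_1=-1/u_1$, write $f=(1+u_1z)\tilde f$, and set
\begin{equation}
q(z)=\frac{\tilde f'(z)}{\tilde f(z)}-\frac\mu z-\frac\lambda{z^2}.
\end{equation}
Equation \eqref{ode} at $z_1$ says that $q(z_1)=0$. On the other hand,
for real $y\ne0$,
\begin{equation}\label{req}
{\rm Re}\,q(iy)=\sum_{k\ne1}\frac{{\rm Re}\,u_k}{|1+iyu_k|^2}
+\frac{{\rm Re}\,\lambda}{y^2}.
\end{equation}
Hence, if one zero lies on the imaginary axis, then all of them do, and
${\rm Re}\,\lambda=0$.

Now continue the ground state along a path in ${\rm Re}\,\lambda>0$. A
stable eigenvalue is simple, so it continues holomorphically. It stays
stable nearby, by Lemma 1 for the large zeros and by continuity for the
rest. At a limit point of the stable part of the path, the compactness
facts give an eigenfunction with ${\rm Re}\,u_k\ge0$. This function is
stable by Eq.~\eqref{req}. Thus a stable eigenfunction exists
throughout ${\rm Re}\,\lambda>0$. It is unique, so $E$ is single-valued
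and holomorphic there.

At a point of the imaginary axis, the cluster set of $E$ is bounded,
connected and contained in a discrete spectrum. Hence $E$ extends
continuously to the closed half-plane.

A holomorphic function $r$ on ${\rm Re}\,\lambda>0$ that has
${\rm Re}\,r\ge0$ and is real for real $\lambda$ has the
Herglotz-Cauer representation \cite{Donoghue}
\begin{equation}\label{cauer}
\frac{r(\lambda)}\lambda=c+\int_{[0,\infty)}\frac{d\sigma(s)}{s+x},
\qquad c\ge0,\quad\sigma\ge0 .
\end{equation}
By Eq.~\eqref{rem} this applies to $r=m$, for which $r/\lambda=\chi$.
The inequality
$\lambda(b+b^\dagger)\le\lambda^{2/3}N+\lambda^{4/3}$ gives
$E\ge-C(1+x^{2/3})$ for $x>0$, so in this case $c=0$.

On the boundary $\lambda=i\gamma$, $\gamma>0$, Eq.~\eqref{prod} gives
$-{\rm Im}\,E=\gamma\sum{\rm Re}\,u_k$. By Eq.~\eqref{req} there are
only two cases. Either $E$ is real and all zeros are imaginary, or
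${\rm Im}\,E<0$ and $f$ is stable. In the second case $E$ continues
holomorphically across the axis, and
\begin{equation}
\frac{d}{d\gamma}(-{\rm Im}\,E)=2\,{\rm Re}\,m>0 .
\end{equation}
Once the second case occurs, it therefore persists for all larger
$\gamma$. It does occur. Otherwise $\sigma$ would be concentrated at
$s=0$, and $\chi\propto1/x$ would contradict the finiteness of $E(0)$.

So the second case holds precisely on a half-line $\gamma>\gamma_c$,
and we define $x_c=\gamma_c^2$. If the lowest level of $h_0$ is simple,
$E$ is holomorphic and even near $\lambda=0$, and $\gamma_c>0$. At
$\mu=n\ge0$ one has $E=\varepsilon_n-\lambda\sqrt{n+1}+O(\lambda^2)$,
and $\gamma_c=0$. Schwarz reflection extends $E(x)$ across $(-x_c,0)$.
The eigenvalue is simple on this interval, because
$(f,f)\,dE/d\lambda=-2(f,f')$ and, by Lemma 2, the two pairings cannot
both vanish.

The main remaining point is the nature of the singularity when
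$\gamma_c>0$. Let $E_c$ and $f_c$ be the limiting eigenvalue and
eigenfunction. Complex conjugation combined with $(-1)^N$ shows that
the spectrum of $h(i\gamma)$ is symmetric about the real axis. If $E_c$
were simple, it would stay real for $\gamma$ slightly above $\gamma_c$.
Hence $(f_c,f_c)=0$, and Lemma 2 gives $(f_c,f_c')\ne0$.

By Eq.~\eqref{grushin}, the nearby spectrum is then a graph
$\gamma=\Gamma(E)$ with $\Gamma$ real analytic. The function
$\Gamma-\gamma_c$ vanishes at $E_c$ to an order $p\ge2$, which equals
the algebraic multiplicity. We show that $p=2$ by estimating $(f,f)$
from both sides as $\gamma\downarrow\gamma_c$. From
$(f,f)=-2(f,f')\,d\lambda/dE$,
\begin{equation}\label{up}
|(f,f)|\le C|E-E_c|^{p-1}.
\end{equation}

For the lower bound, follow one zero $z_1$ of $f_c$ and put
$P=\tilde f(\partial)f\in{\cal H}$, so that
$(f,f)=P(0)+u_1P'(0)$. At $\gamma_c$ one has $P(0)\ne0$. Otherwise
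$(f_c,f_c)=0$ would force $P'(0)=0$ as well, contrary to Lemma 2.
Division by $1+u_1z$ is continuous in the Bargmann norm, so $|P(0)|$
stays bounded below near $\gamma_c$. Equation \eqref{step} now gives
\begin{equation}\label{lo1}
|(f,f)|\ge|u_1P(0)|\,{\rm Re}\frac1{u_1}\ge c\,{\rm Re}\,u_1 .
\end{equation}
Take $y={\rm Im}\,z_1$ in Eq.~\eqref{req}. The derivative of $q$ is
uniformly bounded near $z_1$, and $q(z_1)=0$. Thus
$|q(iy)|\le C\,{\rm Re}\,u_1$. The $u_k$ are uniformly bounded, because
$f$ has no zeros in a fixed disc about $0$. It follows that
\begin{equation}\label{lo2}
|{\rm Im}\,E|=\gamma\sum_k{\rm Re}\,u_k\le C\,{\rm Re}\,u_1 .
\end{equation}

Finally, write $\Gamma-\gamma_c=\pm\eta(E)^p$ with a real analytic
local coordinate $\eta$. For $\gamma>\gamma_c$, $\eta(E)$ is a nonreal
$p$th root of a real number. Hence $|{\rm Im}\,E|\ge c|E-E_c|$.
Together with Eqs.~\eqref{up}--\eqref{lo2}, this gives
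$|E-E_c|\le C|E-E_c|^{p-1}$, so $p=2$.

Exactly two eigenvalues therefore meet at $x=-x_c$. Their sum $S$ and
squared difference $D$ are analytic in $(\mu,x)$, and $D$ has a simple
zero in $x$. Since $E$ is real and decreasing on $(-x_c,\infty)$, one
has $\partial_xD>0$ and
\begin{equation}\label{SD}
E=\tfrac12\bigl(S-\sqrt D\bigr).
\end{equation}
The same holds at $\mu=n$, $x_c=0$. There $S$ and $D$ are even in
$\lambda$, and degenerate perturbation theory gives, with
$\delta=\mu-n$,
\begin{equation}\label{Dn}
D=\delta^2+4(n+1)x+O(|x\delta|+|x|^2).
\end{equation}
In particular $\chi=O(|x+x_c|^{-1/2})$ at the edge, so $\sigma$ has no
atom there. Stieltjes inversion gives Eq.~\eqref{disp} with
$\rho(s)={\rm Re}\,m(i\sqrt s)/(\pi\sqrt s)>0$. This proves part (a).

For part (b), fix $\mu_0$. Near the edge, the implicit function theorem
gives $D=(x+\tilde x(\mu))D_1$, where $\tilde x$ and $D_1>0$ are
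analytic. The simple eigenvalue along a real segment from $x>0$ to this
neighborhood persists for $\mu$ near $\mu_0$. So Eq.~\eqref{SD} still
describes the continued ground state. Its first singularity on the
real axis is $-\tilde x(\mu)$, whence $x_c=\tilde x$.

Equation \eqref{SD} is now visibly analytic in $(\mu,\omega)$ at
$\omega=0$, with $B=\sqrt{D_1}/2>0$. Any other point with
${\rm Re}\,\omega\ge0$ is reached along a compact path of simple
eigenvalues, and these depend analytically on $\mu$. This proves (b).

The wave function inherits this structure, because the recursion from
Eq.~\eqref{ode} makes each $\lambda^kf_k$ a polynomial in $\mu$, $x$
and $E$. Equation \eqref{Dn} also gives
$x_c=\delta^2/[4(n+1)]+O(\delta^3)$, so the root used in
Ref.~\cite{BR14} is the leading approximation to $2\sqrt{n+1}\,\omega$.

To locate the branch point for any $n-1<\mu<n$, $n\ge0$, put $x=-s<0$
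and $E=\varepsilon_n+\xi$ with $0<\xi<\Delta$. The numbers
$e_k=\varepsilon_k-E$ are positive for $k\ne n$. The blocks $k>n$ and
$k<n$ of $h(i\sqrt s)-E$ thus have positive real part and are
invertible. Eliminating them, $E$ is an eigenvalue exactly when
$\xi=T_++T_-$, where
\begin{align}
T_+&=\cfrac{s(n+1)}{e_{n+1}+\cfrac{s(n+2)}{e_{n+2}+\cdots}}\ ,\\
T_-&=\cfrac{sn}{e_{n-1}+\cfrac{s(n-1)}{e_{n-2}+\cdots}}\ .
\end{align}
The second fraction terminates, and $T_-=0$ for $n=0$. By induction on
the depth, each fraction increases with $s$ and its ratio to $s$
decreases. The sum increases strictly and starts from zero.

Truncation at the second level gives lower bounds. When
$s/e_{n+1}\to\infty$,
\begin{equation}
\liminf T_+\ge\frac{(n+1)(\Delta_++1)}{n+2}>\Delta_+ .
\end{equation}
Likewise $\liminf T_->\Delta_-$ when $n\ge1$ and $s/e_{n-1}\to\infty$.
So for each $\xi\in(0,\Delta)$ there is a unique solution $s(\xi)>0$.
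It is continuous and tends to zero at both ends of the interval. This
arch of real eigenvalues joins the two lowest levels of $h_0$.

For small $\xi$ the arch is the ground state branch, on which $F$ has
only real zeros. By the consequence of Lemma 1, this remains true along
the whole arch, so all its eigenfunctions belong to ${\cal H}$. For
$s>x_c$ that is impossible, because a stable eigenfunction with nonreal
eigenvalue is present. Conversely, $E(-s)$ increases along the arch up
to $s=x_c$. It cannot reach $\xi=\Delta$, where $s(\xi)\to0$. Therefore
\begin{equation}\label{max}
x_c=\max_{0<\xi<\Delta}s(\xi),\qquad E_c-\varepsilon_n<\Delta .
\end{equation}

At $\xi=\Delta/2$ one has $T_++T_-\le2s\chi(0)$, which gives the lower
bound in Eq.~\eqref{xcb}. The upper bound follows from
$E_c-\varepsilon_n\ge\chi(0)x_c$, since $\chi$ is decreasing. The only
singularity on $|x|=x_c$ is the square root in Eq.~\eqref{unif}, so
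Darboux's theorem gives Eq.~\eqref{large}. Hence the series converges
exactly for $|x|\le x_c$, which at the self-consistent solution means
$t\le1/\chi(x_c)$. Equation \eqref{disp} gives $\chi(x_c)>\chi(0)/2$.
This completes the proof of Theorem 1.

Beyond $t_*$ the series can still be summed. For a Stieltjes series
with nonzero radius of convergence, the Pad\'e approximants $[L-1/L]$
and $[L/L]$ converge monotonically for all $x>0$, from below and from
above \cite{Baker}. For non-integer $\mu$, using them in $t\chi=1$
therefore gives convergent two-sided bounds on $|\psi|^2$ at every
$t>t_c$, once $L$ is large enough for the root to exist.

We turn to Theorem 2 and take $\lambda>0$. Introduce the ground state
moments $I_k=\langle b^k\rangle>0$, $J_k=\langle Nb^k\rangle$ and
$K_k=\langle N^2b^k\rangle$. For $k\ge1$, the vanishing of
$\langle[b^k,h]\rangle$, $\langle[Nb^k,h]\rangle$ and
$\langle(h-E)b^k\rangle$ gives, in this order,
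\begin{gather}
J_k=\left(\mu-\tfrac{k-1}2\right)I_k+\lambda I_{k-1},\\
kK_k+k\left(\tfrac{k-1}2-\mu\right)J_k
=\lambda\left[(k+1)J_{k-1}-I_{k+1}\right],\\
K_k=(2\mu+1)J_k+2EI_k+2\lambda(I_{k+1}+J_{k-1}).
\end{gather}
Eliminate $K_k$, $J_k$ and $J_{k-1}$, and put $W=-2E-\mu(\mu+1)$. The
result contains no reference to a particular Mott lobe:
\begin{multline}\label{hier}
k\left(W+\tfrac{k^2-1}4\right)I_k=(2k+1)\lambda I_{k+1}\\
+(2k-1)a\lambda I_{k-1}+(k-1)\lambda^2I_{k-2}.
\end{multline}
Let $\tau(x)=1/\chi(x)$ and $R_k=\lambda I_{k+1}/I_k$. The cases
$k=1,2$ become
\begin{gather}
W=a\tau+3R_1,\label{k1}\\
R_1M=x(3a+\tau),\qquad M=2W+\tfrac32-5R_2 .\label{k2}
\end{gather}

The zeros supply the inequalities that close this system. With
$G=f(\partial)f$ one has $I_k=G^{(k)}(0)/G(0)$. For
${\rm Re}\,\lambda>0$ all $G^{(k)}$ belong to ${\cal H}$. The
meromorphic function $I_{k+1}/I_k$ therefore has nonnegative real part,
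and consequently has no poles. Applying Eq.~\eqref{cauer} to it, we
find
\begin{equation}\label{mono}
0\le R_k'\le R_k/x .
\end{equation}
Here and below, primes on $R_k$, $W$, $M$ and $\tau$ denote $d/dx$.

For $\lambda>0$ all $u_k$ are real, and by Rolle's theorem $1+u\partial$
preserves real zeros. Thus $G'$ is a limit of polynomials with only
real zeros, and $G''/G'$ is nonincreasing in $z$ at $z=0$. This means
$R_2\le R_1$. With $M_0=\frac32+2a\tau$, Eq.~\eqref{k1} then gives
\begin{equation}\label{M}
M_0\le M\le M_0+6R_1 .
\end{equation}

By Eq.~\eqref{disp}, $\tau(x)$ increases strictly from $t_c$ to
infinity. For $t>t_c$ the convex function $E(x)+x/t$ is therefore
minimal at $\tau(x)=t$, and there $|\psi|^2=x/t^2$. Differentiating
Eq.~\eqref{k1} and using $W'=2/\tau$, we obtain the exact equation
\begin{equation}\label{flow}
\frac{dx}{d\tau}=\frac{a\tau}{2-3Y},\qquad Y=\tau R_1',
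\end{equation}
with $x=0$ at $\tau=t_c$. Its denominator is positive, since
$\tau'>0$. As $Y\ge0$, integration gives Eq.~\eqref{low}.

Equations \eqref{k2}, \eqref{mono} and \eqref{M} also give
\begin{equation}
Y\le\beta\equiv\frac{\tau(3a+\tau)}{M_0},\qquad
2-3\beta=\frac{Q(\tau)}{M_0}.
\end{equation}
For $Q(\tau)>0$ it follows that $dx/d\tau\le a\tau M_0/Q(\tau)$. This
integrates to $|\psi|^2\le\Psi^2$.

For the opposite bound, differentiate Eq.~\eqref{k2}. Since $\tau'>0$
and $M'=4/\tau-5R_2'\le4/\tau$, we get $YM\ge\beta M_0-4R_1$. Using
$Y\ge0$, Eq.~\eqref{M} and $\beta<2/3$,
\begin{equation}
\beta-Y\le\frac{(4+6\beta)R_1}{M_0+6R_1}\le\frac{8R_1}{M_0}.
\end{equation}
Also $R_1\le\frac23x(3a+\tau)$, by Eq.~\eqref{k2} and $M\ge3/2$. Hence
\begin{equation}
2-3Y\le\frac{Q(\tau)}{M_0}
\left[1+\frac{16x(3a+\tau)}{Q(\tau)}\right].
\end{equation}
For $\tau\le t$ the bracket is at most $1+\kappa$, because
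$x\le t^2\Psi^2$ and $Q$ is decreasing. Integrating Eq.~\eqref{flow}
gives the lower bound in Eq.~\eqref{two}. The energy formula follows
from $dE_{gs}/dt=-x/t^2$. This proves Theorem 2.

The two bounds in Eq.~\eqref{two} agree to first order in $t-t_c$ along
every lobe. At $\mu=n$ they give
\begin{equation}
|\psi|^2=\tfrac{n+1}4\left[1+2(n+1)t+O(t^2)\right].
\end{equation}
No pair of number states is singled out in Eq.~\eqref{Psi}, which is
why no jump appears at half-integer $\mu$.

To summarize, the mean field ground state energy has a single
square-root singularity on its principal sheet. It reaches the physical
half-axis only at $\mu=0,1,2,\dots$, and the variable $\sqrt{x+x_c}$
removes it exactly. The ordinary Landau series never converges at the
superfluid solution beyond $2t_c$. The moment hierarchy replaces the
discontinuous approximation of Ref.~\cite{BR14} by continuous formulas
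with proven errors. The lower bound \eqref{low} holds at all $t>t_c$,
while the sharper enclosure \eqref{two} requires $Q(t)>0$.

Equation \eqref{disp} also extends the inequality $\chi'<0$ of
Ref.~\cite{FLPP26} to $(-1)^k\chi^{(k)}>0$ for every $k$. Those authors
further conjecture that $m(\lambda)$ is concave. Since
$m''=-2\lambda\int\rho(s)(3s-x)(s+x)^{-3}ds$, concavity follows for
$0<\lambda^2\le3x_c$. The full conjecture is not settled here.

\end{document}
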